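\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\LL}{\Lambda}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ot}{\mathcal{O}_{\mathbb{T}}}
\newcommand{\slt}{\mathfrak{sl}(2,\CC)}
\newcommand{\PGL}{PGL(2,\CC)}
\newcommand{\rb}{\overline{\rho}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\osc}{osc}

\title{Normal forms of elliptic automorphic Lie algebras\\ from osculating M\"obius transformations}
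\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lombardo and Oelen that elliptic automorphic Lie algebras with dihedral symmetry of order 4 are current algebras and admit normal forms. The intertwiner is the M\"obius transformation that agrees to second order with the Weierstrass $\wp$-function. It is equivariant because it is unique, and it is invertible away from the punctures because $\wp$ has no critical points there. No theta function identities are needed. The same construction covers non-faithful actions, all finite groups of translations, and all finite-dimensional base Lie algebras, provided that the action factors through $\PGL$.
\end{abstract}

\section{Introduction}

An automorphic Lie algebra consists of the meromorphic maps from a compact Riemann surface to a Lie algebra $\g$ that have poles in a prescribed set and are equivariant under a finite group $\Gamma$. These algebras were introduced by Lombardo and Mikhailov \cite{LM} to describe reductions of Lax pairs. A basic problem is to find a normal form, that is, a basis over the ring of invariant functions in which the brackets resemble those of $\g$.

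Normal forms are usually obtained from an intertwiner, an equivariant function with values in $\Aut(\g)$. Knibbeler, Lombardo and Veselov \cite{KLV} on the upper half-plane, and Knibbeler \cite{K} on the sphere, construct one equivariant $2\times2$ matrix and apply a representation of $SL(2,\CC)$ to it. In genus 1, Knibbeler, Lombardo and Oelen \cite{KLO} treat $\g=\slt$ with one orbit of punctures, using separate constructions for cyclic groups and for the Klein four-group $D_2$.

Lombardo and Oelen \cite[Theorem 2.10]{LO} proved the following. Let $D_2$ act on a torus $T=\CC/\LL$ by translations, and on a complex reductive Lie algebra $\g$ by inner automorphisms through $\PGL$. Let $\TT$ be the complement in $T$ of the orbits of $p_0=0,p_1,\ldots,p_{n-1}$. Then
\begin{equation}\label{eq:intro}
(\g\otimes_{\CC}\ot)^{D_2}\cong\g\otimes_{\CC}\CC[\wp_{\frac12\LL},\wp'_{\frac12\LL},\xi_{p_1},\ldots,\xi_{p_{n-1}}],
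\end{equation}
where $\xi_p$ has simple poles on the orbits of $0$ and $p$, and for simple $\g$ the image of a Chevalley basis is a normal form. They deduce that the algebras of Uglov and Holod are current algebras, and they determine the structure of the Wahlquist--Estabrook algebra of the Landau--Lifshitz equation. Their proof starts from a matrix of theta functions, whose transformation rules and determinant are computed from theta identities. The ring of invariants is found from an isotypical decomposition and Riemann--Roch counts.

The present paper replaces these computations by one observation. A translation of $T$ by a half-period changes $\wp=\wp_\LL$ by a M\"obius transformation, and the half-periods are exactly the critical points of $\wp:T\to\PP$. Hence the unique M\"obius transformation that agrees with $w\mapsto\wp(z+w)$ to second order at $w=0$, namely
\[
\Omega(z)=\begin{bmatrix}2\wp'^2-\wp\wp''&2\wp\wp'\\-\wp''&2\wp'\end{bmatrix},
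\]
is defined off the orbit of $0$ and is equivariant in $z$.

The ingredients are classical. Osculating M\"obius transformations are a standard tool for complex projective structures, going back to Thurston \cite{Th}; see \cite[Section 3.1]{D}. The use of $\wp$ as a developing map with monodromy $D_2$ underlies the Brioschi--Halphen solution of the Lam\'e equation of index $\frac12$; see \cite{CLW}. The passage from a $2\times2$ matrix to an intertwiner is that of \cite{KLV,K,LO}. Our contribution is to obtain the elliptic intertwiner by osculation. The bare existence of an isomorphism can also be approached through vanishing theorems for torsors over affine curves, as in \cite{P}. That route requires Galois cohomology and gives no formula, and we do not use it.

Section \ref{sec:basics} fixes notation and recalls osculation. Section \ref{sec:main} contains the whole proof, which uses only textbook facts about the Weierstrass functions and the representations of $\PGL$. It also settles two cases of \eqref{eq:intro} that need separate attention: actions of $D_2$ with a kernel of order 2, and one position of $p$ at which the formula for $\xi_p$ in \cite{LO} degenerates (Remarks \ref{rem:kernel} and \ref{rem:xi}). Section \ref{sec:explicit}, on which the proof does not depend, gives explicit generators and identifies the theta matrix of \cite{LO} as an osculating map.

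\section{Basic notions and constructions}\label{sec:basics}

\subsection{Automorphic Lie algebras and intertwiners}

Let $\LL\subset L$ be lattices in $\CC$. The group $\Gamma=L/\LL$ acts on $T=\CC/\LL$ by translations, and every finite group of translations arises in this way. The case $\Gamma\cong D_2$ is $L=\frac12\LL$. We regard homomorphisms on $\Gamma$ as homomorphisms on $L$ that are trivial on $\LL$.

Let $S=\{p_0=0,p_1,\ldots,p_{n-1}\}$ consist of points that are distinct modulo $L$, and put $\TT=T\setminus\Gamma\cdot S$. Then $\ot$ denotes the ring of $\LL$-periodic meromorphic functions on $\CC$ with poles in $S+L$, and $\ot^\Gamma$ is its subring of $L$-periodic functions. For a finite-dimensional complex Lie algebra $\g$ and a homomorphism $\rho:\Gamma\to\Aut(\g)$, the automorphic Lie algebra is
\[
\fA=(\g\otimes_\CC\ot)^\Gamma=\{X\in\g\otimes_\CC\ot:\ X(z+t)=\rho(t)X(z)\text{ for all }t\in L\},
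\]
with the pointwise bracket. We say that $\rho$ \emph{factors through} $\PGL$ if $\rho=\rb\circ\delta$, where $\delta:\Gamma\to\PGL$ is a homomorphism and $\rb:\PGL\to\Aut(\g)$ is a holomorphic homomorphism.

\begin{Definition}
An \emph{intertwiner} is a map $\Psi:\TT\to\Aut(\g)$ such that the matrix entries of $\Psi$ and $\Psi^{-1}$ lie in $\ot$, and $\Psi(z+t)=\rho(t)\Psi(z)$ for all $t\in L$. If $\g$ is simple with Chevalley basis $\{h_i,a_\alpha\}$, a \emph{normal form} of $\fA$ is an $\ot^\Gamma$-basis $\{H_i,A_\alpha\}$ of $\fA$ such that $h_i\mapsto H_i$, $a_\alpha\mapsto A_\alpha$ defines an embedding of Lie algebras.
\end{Definition}

\subsection{Preliminary results on M\"obius transformations}

We identify $\PGL$ with the group of M\"obius transformations of a variable $w\in\PP$.

\begin{Lemma}\label{lem:osc}
Let $G$ be a holomorphic map from a neighbourhood of $0\in\CC$ to $\PP$ that is locally injective at $0$. There is a unique $\osc G\in\PGL$ such that
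\[
(\osc G)^{-1}(G(w))=w+O(w^3).
\]
It satisfies $\osc(M\circ G)=M\osc G$ for all $M\in\PGL$. If $G(w)=u_0+u_1w+\frac12u_2w^2+O(w^3)$, then
\begin{equation}\label{eq:osc}
\osc G=\begin{bmatrix}2u_1^2-u_0u_2&2u_0u_1\\-u_2&2u_1\end{bmatrix},
\end{equation}
and this matrix has determinant $4u_1^3\neq0$.
\end{Lemma}

\begin{proof}
The transformation \eqref{eq:osc} is $w\mapsto u_0+u_1w/(1-\frac{u_2}{2u_1}w)$, which agrees with $G$ to second order. This proves existence if $G(0)\neq\infty$. If $G(0)=\infty$, apply it to $1/G$. A M\"obius transformation fixing $0$ has the form $\alpha w/(1+\beta w)=\alpha w-\alpha\beta w^2+\cdots$, so only the identity equals $w+O(w^3)$. This proves uniqueness, and uniqueness gives $\osc(M\circ G)=M\osc G$.
\end{proof}

\begin{Lemma}\label{lem:types}
Let $\omega_1,\omega_2$ be a basis of $L$, and let $\delta:L\to\PGL$ be a homomorphism with finite image. Up to conjugation, one of the following holds:
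\begin{enumerate}
\item[\rm(a)] $\delta(\omega_1)w=-w$ and $\delta(\omega_2)w=1/w$;
\item[\rm(b)] $\delta(t)w=\chi(t)w$ for a character $\chi:L\to\CC^*$, so that the image is cyclic.
\end{enumerate}
\end{Lemma}

\begin{proof}
Elements of finite order are diagonalisable, so (b) holds if $\delta(\omega_1)=1$. Otherwise we may take $\delta(\omega_1)w=\epsilon w$ with $\epsilon\neq1$. Since $\delta(\omega_2)$ commutes with this map, it preserves $\{0,\infty\}$, and so it is $w\mapsto bw$ or $w\mapsto b/w$. The first possibility gives (b). In the second, commutativity forces $\epsilon=-1$, and rescaling $w$ makes $b=1$.
\end{proof}

\section{Normal forms of automorphic Lie algebras}\label{sec:main}

We first construct the equivariant map. The facts we use about the Weierstrass functions $\wp$, $\zeta$ and $\sigma$ are in \cite[Chapter XX]{WW}.

\begin{Proposition}\label{prop:omega}
Let $\delta:L\to\PGL$ be a homomorphism with finite image. There is a holomorphic map $\Omega:\CC\setminus L\to\PGL$, represented by a matrix of meromorphic functions on $\CC$, such that
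\[
\Omega(z+t)=\delta(t)\Omega(z),\qquad t\in L.
\]
\end{Proposition}

\begin{proof}
If $\delta$ is trivial, take $\Omega=1$. If $\Omega$ works for $\delta$, then $M\Omega$ works for $M\delta M^{-1}$, so we are free to conjugate $\delta$. It suffices to find a meromorphic function $\varphi$ on $\CC$ and a constant $c$ such that the maps $G_z(w)=e^{-cw}\varphi(z+w)$ satisfy
\begin{equation}\label{eq:family}
G_{z+t}=\delta(t)\circ G_z\quad(t\in L),\qquad G_z\text{ is locally injective at }0\quad(z\notin L).
\end{equation}
Indeed, $\Omega(z)=\osc G_z$ is then equivariant by Lemma \ref{lem:osc}. It is given by \eqref{eq:osc} with $u_k=(\frac{d}{dz}-c)^k\varphi$, so it is represented by a meromorphic matrix and is holomorphic at every $z\notin L$ where $\varphi$ is finite. Near a pole of $\varphi$ outside $L$, the same argument applies to $1/G_z$. We now treat the two cases of Lemma \ref{lem:types}.

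\medskip
\noindent\textbf{Case (a).} Take $\varphi=\wp_{2L}$ and $c=0$. For $t\in L$, the function $\varphi(z+t)$ is even and $2L$-periodic, hence a rational function of $\varphi(z)$. As both functions have order 2,
\[
\varphi(z+t)=\delta_0(t)\big(\varphi(z)\big)
\]
for a unique $\delta_0(t)\in\PGL$. The homomorphism $\delta_0$ has kernel $2L$. Its image is therefore not cyclic, so $\delta_0$ is conjugate to $\delta$ by Lemma \ref{lem:types}, and we may assume $\delta=\delta_0$. For $z\notin L$, the points $z$ and $-z$ are distinct modulo $2L$ and lie in the same fibre of the degree 2 map $\varphi$. Hence $\varphi$ is locally injective at $z$, and \eqref{eq:family} holds.

\medskip
\noindent\textbf{Case (b), with $\chi\neq1$.} Let $\sigma,\zeta$ belong to $L$, and write $\zeta(z+t)=\zeta(z)+\eta(t)$. Hermite's function
\[
\varphi(z)=e^{\lambda z}\,\frac{\sigma(z-a)}{\sigma(z+a)}
\]
is multiplied by $e^{\lambda t-2a\eta(t)}$ under $z\mapsto z+t$. By Legendre's relation $\eta(\omega_1)\omega_2-\eta(\omega_2)\omega_1\neq0$, so we can choose $\lambda$ and $a$ to make this multiplier equal to $\chi(t)$. Then $2a\notin L$, since otherwise $\varphi$ would be entire with $|\varphi|$ doubly periodic, hence constant. With $c=\lambda-2\zeta(a)$ we have
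\[
\frac{G_z'(0)}{G_z(0)}=\zeta(z-a)-\zeta(z+a)+2\zeta(a)=\frac{\wp_L'(a)}{\wp_L(z)-\wp_L(a)}.
\]
The second equality holds because both sides have the same poles and residues and vanish at $z=0$. The right-hand side vanishes only on $L$. At its poles $z\in\pm a+L$, the map $G_z$ has a simple zero or a simple pole at $w=0$. Thus \eqref{eq:family} holds.
\end{proof}

Next we describe the ring of invariants. For $p\notin L$, let $\xi_p$ be any $L$-periodic meromorphic function whose poles modulo $L$ are exactly two simple poles, at $0$ and $p$. An example is $\zeta_L(z-p)-\zeta_L(z)$.

\begin{Proposition}\label{prop:ring}
We have $\ot^\Gamma=\CC[\wp_L,\wp_L',\xi_{p_1},\ldots,\xi_{p_{n-1}}]$.
\end{Proposition}

\begin{proof}
The generators lie in $\ot^\Gamma$. Conversely, let $u\in\ot^\Gamma$. If $u$ has a pole of order $k$ at $p_i\neq0$, subtracting a multiple of $\xi_{p_i}^k$ lowers this order and creates no pole at any other $p_j\neq0$. We may therefore assume that $u$ has poles only on $L$. A pole of order $k\geq2$ at $0$ is lowered in the same way by a monomial $\wp_L^r(\wp_L')^s$ with $2r+3s=k$. What remains has at most one simple pole modulo $L$, and so is constant.
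\end{proof}

For $L=\frac12\LL$ and $\g$ reductive, the next result is \cite[Theorem 2.10]{LO}.

\begin{Theorem}\label{thm:main}
Let $\g$ be a finite-dimensional complex Lie algebra, let $\Gamma=L/\LL$ act on $T$ by translations, and let $\rho=\rb\circ\delta$ factor through $\PGL$. Then $\rb\circ\Omega$ is an intertwiner, where $\Omega$ is the map of Proposition \ref{prop:omega}. Every intertwiner $\Psi$ defines an isomorphism of Lie algebras and of $\ot^\Gamma$-modules
\[
\g\otimes_\CC\CC[\wp_L,\wp_L',\xi_{p_1},\ldots,\xi_{p_{n-1}}]\longrightarrow(\g\otimes_\CC\ot)^\Gamma,\qquad X\mapsto\Psi X.
\]
If $\g$ is simple with Chevalley basis $\{h_i,a_\alpha\}$, then $\{\Psi h_i,\Psi a_\alpha\}$ is a normal form.
\end{Theorem}

\begin{proof}
Every finite-dimensional holomorphic representation of $\PGL$ is a direct sum of representations $\mathrm{Sym}^{2k}(\CC^2)\otimes\det^{-k}$ \cite[Lectures 11 and 15]{FH}. In particular, its matrix entries are rational functions. By Proposition \ref{prop:omega}, the entries of $\rb(\Omega)^{\pm1}$ are therefore meromorphic on $\CC$ and holomorphic off $L$, and $\rb(\Omega(z+t))=\rho(t)\rb(\Omega(z))$. Taking $t\in\LL$ shows that these entries lie in $\ot$. So $\rb\circ\Omega$ is an intertwiner.

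For any intertwiner $\Psi$, the map $X\mapsto\Psi X$ is an $\ot$-linear automorphism of the Lie algebra $\g\otimes_\CC\ot$. Since
\[
(\Psi X)(z+t)=\rho(t)\Psi(z)X(z+t),
\]
the element $\Psi X$ lies in $\fA$ if and only if $X$ is $L$-periodic, that is, $X\in\g\otimes_\CC\ot^\Gamma$. Proposition \ref{prop:ring} now gives the isomorphism. It carries the $\ot^\Gamma$-basis $\{h_i\otimes1,a_\alpha\otimes1\}$ to a basis of $\fA$ with the same brackets.
\end{proof}

\begin{Remark}\label{rem:kernel}
For $\Gamma=D_2$ and $\delta$ injective, only Case (a) is needed. The proof of \cite[Proposition 2.8]{LO} assumes that $\delta$ is injective. This is a restriction: as $\PGL$ is simple, $\rho$ is then faithful or trivial, whereas the theorem also allows $\rho$ to have an image of order 2. Case (b) supplies these actions.
\end{Remark}

\begin{Remark}\label{rem:xi}
In \cite{LO}, where $\LL=\ZZ+\ZZ\tau$ and $L=\frac12\LL$, the generator is $\xi_p(z)=\mu_1(z)\mu_1(z-p)$, with $\mu_1$ a constant multiple of $\theta_2(2z|\tau)/\theta_1(2z|\tau)$. The function $\mu_1$ has simple poles on $L$ and simple zeros on $\frac14+L$, and it is $L$-periodic up to sign. The product is thus $L$-periodic, with divisor $(\frac14)+(p+\frac14)-(0)-(p)$ on $\CC/L$. It is an admissible $\xi_p$ in our sense unless $p\in\frac14+L$, so Theorem \ref{thm:main} holds with these generators. For $p\in\frac14+L$ the product is constant, and no generator has a pole at $p$. In that case the statement in \cite{LO} has to be read with another $\xi_p$, such as $\zeta_L(z-p)-\zeta_L(z)$.
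\end{Remark}

\section{Explicit generators}\label{sec:explicit}

In this section $L=\frac12\LL$ and $\wp=\wp_\LL$, and $\delta_0$ is the homomorphism from Case (a). Let $h,e,f$ be the standard basis of $\slt$.

\begin{Proposition}\label{prop:HEF}
For $\g=\slt$ and $\rho=\Ad\circ\delta_0$, a normal form of $\fA$ is
\[
F=\frac1{\wp'}\begin{pmatrix}\wp&-\wp^2\\1&-\wp\end{pmatrix},\qquad H=F',\qquad E=\tfrac34\wp_LF-\tfrac12F''.
\]
\end{Proposition}

\begin{proof}
Put $q=\wp''/(2\wp')$. Locally, $\Omega$ has the representative of determinant 1
\[
\Omega=\begin{pmatrix}1&\wp\\0&1\end{pmatrix}\begin{pmatrix}(\wp')^{1/2}&0\\0&(\wp')^{-1/2}\end{pmatrix}\begin{pmatrix}1&0\\-q&1\end{pmatrix}.
\]
From this, $\Ad(\Omega)f=F$ and $\Omega^{-1}\Omega'=e+\kappa f$ with $\kappa=q^2-q'$. By equivariance $\kappa$ is $L$-periodic. It is holomorphic off $L$, and $q=-\frac32z^{-1}+O(z^3)$ gives $\kappa=\frac34z^{-2}+O(z^2)$. Hence $\kappa=\frac34\wp_L$. Since $(\Ad(\Omega)x)'=\Ad(\Omega)[e+\kappa f,x]$ for $x\in\slt$, we obtain $F'=\Ad(\Omega)h$ and $F''=-2\Ad(\Omega)e+2\kappa F$. Now apply Theorem \ref{thm:main}.
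\end{proof}

The entries of the second column of this representative solve $y''=\frac34\wp_Ly$. They are the Brioschi--Halphen solutions mentioned in the introduction.

\begin{Remark}
Theorem \ref{thm:main} applies to every intertwiner, including that of \cite{LO}. In fact the two constructions agree up to constants. The matrix of \cite{LO} is
\[
\Theta=\begin{pmatrix}\psi_-\vartheta_2&\vartheta_3\\\psi_+\vartheta_3&\vartheta_2\end{pmatrix},\qquad\vartheta_j(z)=\theta_j(2z|2\tau),
\]
where $\psi_\pm$ are odd elliptic functions with simple poles on $L$. It is shown there that $\Theta$ defines an equivariant holomorphic map $\CC\setminus L\to\PGL$. The image of $0\in\PP$ under $\Theta(z)$ is $\varphi=\vartheta_3/\vartheta_2$. This is an even $\LL$-periodic function of order 2, hence a M\"obius transform of $\wp$.

Let $\Omega(z)$ osculate $w\mapsto\varphi(z+w)$. Then $\Omega^{-1}\Theta$ is $L$-periodic, holomorphic off $L$, and fixes $0$, so it has the form $w\mapsto\alpha w/(1+\beta w)$ with $\alpha,\beta$ elliptic for $L$. The function $\alpha$ has no zeros or poles off $L$, so it is constant. Comparing Taylor coefficients in $w$ gives
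\[
\beta=\psi_+\varphi+\alpha\,\frac{\varphi''}{2\varphi'}.
\]
Thus $\beta$ is odd, holomorphic off $L$, and has at most a simple pole at $0$. It follows that $\beta=0$, and $\Theta(z)$ is the M\"obius transformation osculating $w\mapsto\varphi(z+\alpha w)$.
\end{Remark}

\section{Conclusion and outlook}

For every finite group of translations of a torus that acts on $\g$ through $\PGL$, the automorphic Lie algebra is a current algebra, and an intertwiner is obtained from the 2-jet of one classical function. For $D_2$ acting faithfully, this function is $\wp$. The normal forms that \cite{LO} uses for the algebras of Uglov and Holod and for the Landau--Lifshitz equation can therefore be written, after a constant change of basis, with the triple of Proposition \ref{prop:HEF}.

The argument does not cover the Heisenberg action of $\ZZ/N\times\ZZ/N$ on $\mathfrak{sl}(N,\CC)$ for $N\geq3$, which does not factor through $\PGL$. It would be interesting to know whether osculating frames of equivariant curves in $\mathbb{P}^{N-1}$ give equally simple intertwiners there.

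\end{document}
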